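\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\title{On the shape of steadily sedimenting droplets in Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the travelling waves of the transport-Stokes model for the sedimentation of inertialess suspensions. The spherical droplet of Hadamard and Rybczynski is such a wave, and Mecherbet and Sueur asked whether a droplet which falls without changing its shape must be a ball. We show that the answer is negative even among $C^\infty$ droplets diffeomorphic to a ball. In the first part we prove that a three-dimensional perturbation of the Hadamard-Rybczynski flow which respects the up-down symmetry keeps its interior streamlines closed. In the second part we prescribe the density on these streamlines, up to two scalar parameters, and solve for the flow. Besides the droplets above, which are not axisymmetric, this gives steady formations of droplets approximating any compact subset of a horizontal plane, and smooth compactly supported travelling waves without axial symmetry.
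\end{abstract}
\maketitle

\section{Introduction}
We consider a cloud of small particles settling in a viscous fluid, with no inertia. Its density $\rho$ and the fluid velocity $u$ obey the transport-Stokes system
\begin{equation}\label{TS}
\left\{
\begin{array}{rcll}
\partial_t\rho+\div(\rho u)&=&0,&\text{on }\R^+\times\R^3,\\
-\Delta u+\nabla p&=&-\rho e_3,&\text{on }\R^+\times\R^3,\\
\div u&=&0,&\text{on }\R^+\times\R^3,
\end{array}\right.
\end{equation}
where $u$ vanishes at infinity. This model was derived in \cite{Hofer,Mec19}. It is globally well posed for densities in $L^1\cap L^\infty$ \cite{Mec21,HS}, and in $L^1\cap L^p$ when $p\geq3$ \cite{MS}; see \cite{Inversi} for rougher data.

Mecherbet \cite{Mec21} showed that \eqref{TS} contains the classical solution of Hadamard \cite{Hadamard} and Rybczynski \cite{Ryb}: the characteristic function of the unit ball $B$ is translated with velocity
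$$v^*=-\tfrac4{15}e_3 .$$
The reason is that the normal velocity on the sphere is that of a translation. The same paper describes the surface of a droplet by an equation for its radius function. Mecherbet and Sueur \cite[Section 2.4]{MS} then asked for the converse: if a bounded domain is translated by its own flow, is it a ball? They point to the characterization of the ball by its Newtonian potential \cite[Theorem 1.1]{Fraenkel}. One may also think of Hill's vortex, which has the same interior streamlines as the spherical droplet and is unique in its axisymmetric class \cite{AF}. We have not found an answer in the published literature.

Work on non-spherical droplets has been concerned with their deformation. Perturbed spheres develop a tail or a dimple \cite{KHA,KL,Poz}, and clouds of particles slowly lose their spherical shape \cite{MNG}. Bonnivard and Mecherbet \cite{BM} linearized the surface equation of \cite{Mec21} and studied its instability numerically. Steady and periodic motions are known for small symmetric clusters of particles \cite{Hocking,CLLS,GKL}.

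In this paper we answer the question in the negative, with examples that are smooth and have the topology of the ball. They come from a general construction, in which the density of a three-dimensional travelling wave is prescribed almost freely.

We start from the two ingredients of \cite{Mec21}, the explicit flow of the sphere and the description of a nearby surface by its radius. We apply the second one to the boundary of the region of closed streamlines, instead of the boundary of the droplet, and without axial symmetry. Closed streamlines are provided by the reflection in a horizontal plane. This use of a mirror symmetry is due to Lortz \cite{Lortz} for magnetohydrostatic equilibria. It is standard for reversible systems \cite{Devaney}, and appears in \cite{CLLS,GKL} for finitely many sedimenting particles. Our linear analysis extends the expansion of axisymmetric perturbations in Legendre polynomials \cite{KHA,Poz}, and the idea of perturbing an explicit spherical flow recalls Norbury's work on Hill's vortex \cite{Norbury}.

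\section{Statement of the main results}
The velocity generated by a density $\rho$ is $u=-(\Phi*\rho)e_3$, where
$$\Phi(x)=\frac1{8\pi}\left(\frac{\mathbb I}{|x|}+\frac{x\otimes x}{|x|^3}\right)$$
is the Oseen tensor. We call a bounded, compactly supported $\rho\geq0$ a \emph{travelling wave} with velocity $V\in\R^3$ if $\div(\rho(u-V))=0$. Then $\rho(x-tV)$ solves \eqref{TS}, and it is the unique solution with this initial value \cite[Theorem 2.1]{Mec21}. When $\rho=1_\Omega$ and $\Omega$ is of class $C^1$, the condition reads
\begin{equation}\label{HR}
(u-V)\cdot n=0\quad\text{on }\partial\Omega .
\end{equation}
If $\rho$ travels with velocity $V$, then $a\rho(\cdot/\ell)$ travels with velocity $a\ell^2V$, for all $a,\ell>0$.

\subsection{Non-spherical droplets diffeomorphic to a ball}
\begin{thm}\label{thm1}
Let $0<\kappa<1$. There is a sequence of bounded domains $\Omega_k\subset\R^3$ such that:
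\begin{enumerate}
\item $\partial\Omega_k$ is of class $C^\infty$, and $\overline{\Omega_k}$ is diffeomorphic to $\overline B$;
\item $1_{\Omega_k}$ is a travelling wave, and \eqref{HR} holds with $V=\kappa v^*$;
\item $\Omega_k$ is not invariant under the rotations about any vertical axis, and in particular is not a ball;
\item $1_{\Omega_k}\rightharpoonup\kappa1_B$ weakly-$*$ in $L^\infty$, and $\overline{\Omega_k}\to\overline B$ in the Hausdorff distance.
\end{enumerate}
\end{thm}
\begin{rem}
Taking $\kappa$ close to $1$ gives droplets arbitrarily close to the ball in measure. Taking $\kappa$ small gives droplets which fill an arbitrarily small fraction of their convex hull. Each $\Omega_k$ is a horizontal horseshoe carrying thin vertical fins.
\end{rem}
\begin{rem}
We make no claim on stability. Whether a \emph{convex} travelling droplet must be a ball remains open.
\end{rem}

\subsection{Formations of droplets and smooth densities}
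We write $x=(x',x_3)$ and $\Pi=\{x_3=0\}$.
\begin{thm}\label{thm2}
Let $0<\kappa<1$. There is $\delta>0$ with the following property. Let $z_1,\dots,z_M$ be any finite family of distinct points of $\Pi$ such that
\begin{equation}\label{sep}
\max_i\sum_{j\neq i}\frac1{|z_i-z_j|}\leq\delta .
\end{equation}
Then there are disjoint $C^\infty$ domains $\Omega^i\subset B(z_i,2)$, with closures diffeomorphic to $\overline B$, such that $\sum_i1_{\Omega^i}$ is a travelling wave with velocity $\kappa v^*$.
\end{thm}
Any finite subset of $\Pi$ satisfies \eqref{sep} after a large dilation. By scaling we obtain the following.
\begin{coro}
Every nonempty compact subset of $\Pi$ is a Hausdorff limit of closures of smooth bounded open sets which are translated by their own flow.
\end{coro}
\begin{thm}\label{thm3}
There exist travelling waves $0\leq\rho\in C_c^\infty(\R^3)$ which are not invariant under the rotations about any vertical axis.
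\end{thm}
The three theorems follow from Proposition \ref{prop_main}, which is proved in Section \ref{sec4}. Section \ref{sec3} contains the linear analysis and the description of the streamlines.

\section{On the Hadamard-Rybczynski flow and its perturbations}\label{sec3}
We fix $\alpha=1/4$, and denote by $S$ the unit sphere and by $B_2$ the ball $B(0,2)$. To remove denominators we set
$$\U[f]=-15(\Phi*f)e_3 ,$$
so that $\rho$ travels with velocity $v^*$ if and only if $\div\big(\rho(\U[\rho]+4e_3)\big)=0$.

\subsection{Reminder on the Stokes equation and the spherical droplet}
Let $Rx=(x',-x_3)$. A function $f$ is \emph{even} if $f\circ R=f$. A vector field $w$ is \emph{reversible} if $w\circ R=-Rw$, that is, if $w'$ is odd and $w_3$ is even in $x_3$. Such a field is vertical on $\Pi$, and its flow satisfies $R\circ X_t=X_{-t}\circ R$. Consequently:
\begin{equation}\label{closed}
\text{an orbit which meets $\Pi$ at two times $t_1<t_2$ has period $2(t_2-t_1)$.}
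\end{equation}
The field $\U[f]$ is divergence free, and it is reversible when $f$ is even. We use three further properties.

\smallskip
(U1) If $f_k\rightharpoonup f$ weakly-$*$ in $L^\infty$, with supports in $B_2$, then $\U[f_k]\to\U[f]$ in $C^{1,\alpha}(\overline{B_2})$. Indeed the sequence is bounded in $W^{2,q}(B_2)$ for all $q<\infty$, see \cite[Theorem IV.2.1]{Galdi}.

\smallskip
(U2) If $|f|\leq1$ and $f$ is supported in $\{||x|-1|\leq C\eta\}$, then $\|\U[f]\|_{C^{1,\alpha}}\leq C'\eta^{3/4}$. Indeed
$$\int_{B(x,r)}|f|\leq Cr^2\min(r,\eta)\leq C\eta^{3/4}r^{2+\alpha},$$
and one sums over dyadic annuli, using $|\nabla^j\Phi(x)|\leq C|x|^{-1-j}$.

\smallskip
(U3) If $\Omega$ is a bounded domain of class $C^{k,\alpha}$, $k\geq1$, then $\U[1_\Omega]\in C^{k+1,\alpha}(\overline\Omega)$. This follows from Miranda's theorem \cite{Miranda}: if $\mathsf k$ is smooth outside the origin, odd and homogeneous of degree $-2$, and $f\in C^{k-1,\alpha}(\partial\Omega)$, then $\int_{\partial\Omega}\mathsf k(\cdot-y)f(y)\,d\sigma(y)$ belongs to $C^{k-1,\alpha}(\overline\Omega)$. After an integration by parts, the second derivatives of $\U[1_\Omega]$ have this form, with $f$ a component of $n$.

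\smallskip
The flow of the spherical droplet in its own frame is $W=\U[1_B]+4e_3$. It is of class $C^{1,1}$, and coincides in $\overline B$ with the polynomial field
\begin{equation}\label{W0}
W_0(x)=\big(-x_3x',\ 2|x'|^2+x_3^2-1\big),
\end{equation}
see Appendix \ref{appA}. In particular $W=e_3-x_3x$ on $S$. This field is tangent to $S$, which is the Hadamard-Rybczynski property \cite{Mec21}. The stagnation points in $\overline B$ are the two poles and the circle $\C_0=\{x\in\Pi:|x|^2=1/2\}$. The other orbits in $B$ are the vertical diameter and closed curves, which are the level lines of $|x'|^2(1-|x|^2)$ in the meridian half-planes.

The functions
$$g_i(x)=x_i\sqrt{1-|x|^2}\,1_B(x),\qquad i=1,2,$$
are constant along the orbits of $W$. Their velocities $b_i=\U[g_i]$ satisfy
\begin{equation}\label{bi}
b_i\cdot n=-c_*\,x_ix_3\quad\text{on }S,\qquad c_*>0,
\end{equation}
see again Appendix \ref{appA}. For $\tau\in\R^2$ we write $\tau\cdot b=\tau_1b_1+\tau_2b_2$.

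\subsection{The linearized surface equation}
Let $E$ be the Banach space of continuous, reversible, divergence free fields on $\overline{B_2}$, with the supremum norm $\|\cdot\|_0$. On $S$ we use the coordinates $\mu=x_3$ and the azimuth $\varphi$, so that $W\cdot\nabla=(1-\mu^2)\partial_\mu$.

To first order, the surface $|x|=1+h(x/|x|)$ is invariant under $W+v$ if
\begin{equation}\label{lin}
\partial_\mu\big((1-\mu^2)h\big)=v\cdot n\quad\text{on }S .
\end{equation}
For $v\in E$ the right-hand side is odd in $\mu$. Hence
$$h=\mathcal Lv:=\frac1{1-\mu^2}\int_{-1}^\mu(v\cdot n)(\bar\mu,\varphi)\,d\bar\mu$$
is an even solution of \eqref{lin}. Near the lower pole, in the chart $y=x'$, it reads
$$h(y)=\int_0^1(v\cdot n)(ty)\,\frac{t\,dt}{\sqrt{1-t^2|y|^2}} .$$
Thus $\mathcal L$ is bounded from $E$ to $C(S)$, and from $E\cap C^1$ to $C^1(S)$.

Conversely, a displacement $h$ of the surface generates, to first order, the velocity $\mathcal Sh=\U[h\,d\sigma]$. This field is H\"older continuous, so $\mathcal S$ is compact from the even functions of $C(S)$ to $E$.

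\begin{lemme}\label{lem_lin}
Let $h\in C(S)$ be even and let $\tau\in\R^2$. If
$$\partial_\mu\big((1-\mu^2)h\big)=(\mathcal Sh+\tau\cdot b)\cdot n\quad\text{on }S,$$
then $\tau=0$ and $h$ is a linear combination of $x_1$ and $x_2$.
\end{lemme}
\begin{proof}
Fix $m\in\mathbb Z$. Let $Y_l$, $l\geq|m|$, be the orthonormal spherical harmonics of azimuthal order $m$, and let $a_l$ be the coefficients of $h$. Set $c_l=\sqrt{(l^2-m^2)/(4l^2-1)}$. By \eqref{A1} and \eqref{A2}, the coefficient of $Y_{l+1}$ in the equation is
\begin{multline}\label{rec}
(l+2)\Big(1-\frac{15}{(2l+1)(2l+3)}\Big)c_{l+1}a_l\\
-(l+1)\Big(1+\frac{15}{(2l+3)(2l+5)}\Big)c_{l+2}a_{l+2}+f_{l+1}=0,
\end{multline}
where $f_l$ are the coefficients of $(\tau\cdot b)\cdot n$. By \eqref{bi}, $f_l=0$ unless $l=2$ and $|m|=1$.

For large $l$, \eqref{rec} gives $a_{l+2}=(1+l^{-1}+O(l^{-2}))a_l$, so that $|a_{l+2}|\geq|a_l|$. Since $(a_l)$ is square summable, $a_l=0$ for large $l$. The factor of $a_l$ in \eqref{rec} vanishes only for $l=1$. By descending induction, $a_l=0$ for all $l\neq1$. The equation with $l=1$ then reduces to $f_2=0$, whence $\tau=0$. Finally $h$ is an even spherical harmonic of degree one.
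\end{proof}
The functions $x_1,x_2$ correspond to horizontal translations. This kernel comes with two solvability conditions, and the parameter $\tau$ will be used to meet them.

\subsection{Streamlines of the perturbed flow}
For small $\eta>0$ we set
$$\V_\eta=\big\{v\in E:\ \|v\|_0\leq\eta,\ \|v\|_{C^{1,\alpha}(\overline{B_2})}\leq\sqrt\eta\big\}.$$
This set is convex, and compact for the $C^1$ topology, with which we equip it. The neighbourhood of $\C_0$ is handled by the following local result, proved in Appendix \ref{appB}. We need it without loss of derivatives.

\begin{lemme}\label{lem_centre}
Let $k\geq1$, and let $w$ be a reversible $C^{k,\alpha}$ field near a point $x_0\in\Pi$. Assume that
$$w(x_0)=0,\qquad\nu^2:=-\partial_3w'(x_0)\cdot\nabla'w_3(x_0)>0 .$$
Then, near $x_0$, the zeros of $w$ form a curve $\C\subset\Pi$. Every other orbit is closed and meets $\Pi$ exactly twice, once on each side of $\C$. The period extends to a continuous function $T$, and the maps
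$$\Psi_\lambda(x)=X_{\lambda T(x)}(x),\qquad0\leq\lambda\leq1,$$
are bounded in $C^{k,\alpha}$. When $k=1$, the neighbourhood and the bounds are uniform among reversible fields which are $C^1$-close to $w$ and bounded in $C^{1,\alpha}$, and $\Psi_\lambda$ depends continuously on the field in the $C^1$ topology.
\end{lemme}
The lemma applies to $W$ at every point of $\C_0$, with $\nu^2=2$. Let $v\in\V_\eta$ with $\eta$ small, and let $w=W+v$. The zeros of $w_3$ in $\Pi\cap B$ form a closed curve $\C_v$, which is $C^1$-close to $\C_0$. It bounds the disc
$$D_v=\{x\in\Pi\cap B:\ w_3(x)<0\}.$$

\begin{prop}\label{prop_flow}
There is $\eta_0>0$ such that the following holds for $\eta\leq\eta_0$ and $v\in\V_\eta$.
\begin{enumerate}
\item There is exactly one point $p_v\in D_v$ whose forward orbit does not return to $\Pi$. It depends continuously on $v$, and $|p_v|\leq C\sqrt\eta$.
\item The orbit of any $x\in D_v\setminus\{p_v\}$ is closed, is invariant under $R$, and meets $D_v$ only at $x$. Its period satisfies
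\begin{equation}\label{period}
T(x)\leq C\big(1+\big|\log|x-p_v|\big|\big).
\end{equation}
\item Let $\mathcal O_v$ be the union of these closed orbits, and let $h=\mathcal Lv$. Up to a null set in the first inclusion,
\begin{equation}\label{sandwich}
\big\{|x|\leq1+h(\tfrac x{|x|})-2\eta^{4/3}\big\}\subset\mathcal O_v\subset\big\{|x|\leq1+h(\tfrac x{|x|})+2\eta^{4/3}\big\}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: barriers.} Set
$$H_\pm=h\pm\eta^{4/3}(2+\mu),\qquad U_\pm=\big\{x_3\leq0,\ |x|\leq1+H_\pm(x/|x|)\big\}.$$
We have $|H_\pm|\leq C\eta$ and $|\nabla H_\pm|\leq C\sqrt\eta$. Let $x=(1+t)\omega$, with $\omega\in S$ and $\mu=\omega_3$. Since $W\in C^{1,1}$, formula \eqref{W0} gives
$$W(x)\cdot\omega=2t\mu+O(t^2),\qquad W(x)=e_3-\mu\omega+O(t).$$
On the curved boundary of $U_\pm$, where $t=H_\pm$, we deduce from \eqref{lin} that
\begin{align*}
w\cdot\nabla\big(|x|-H_\pm(x/|x|)\big)&=2\mu H_\pm+v(\omega)\cdot\omega-(1-\mu^2)\partial_\mu H_\pm+O(\eta^{3/2})\\
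&=\pm\eta^{4/3}(3\mu^2+4\mu-1)+O(\eta^{3/2}).
\end{align*}
The polynomial is at most $-1$ on $[-1,0]$. Hence a forward orbit can leave $U_+$ only through $\Pi$, and a backward orbit can leave $U_-$ only through $\Pi$.

\emph{Step 2: orbits near the axis.} On a ball of radius $1+C\eta$ containing $U_+$, the reversible field $w-W_0$ has $C^1$ norm at most $\varepsilon:=C\sqrt\eta$. Its horizontal part vanishes on $\Pi$. With $r=|x'|$, orbits in $U_+$ therefore satisfy
\begin{equation}\label{rdot}
\dot r\geq|x_3|(r-\varepsilon).
\end{equation}
Fix a small $r_0>0$, take $\eta_0$ such that $\varepsilon\leq r_0/4$, and call $U_+\cap\{r\leq r_0\}$ the tube. In the tube, $\dot x_3=x_3^2-1+O(r_0)$. So $x_3$ decreases strictly as long as $x_3\geq-1/2$. An orbit starting on $\Pi$ is below the height $-1/2$ from time $1$ on, while it stays in the tube.

Consider two orbits in the tube. Let $(\xi,\zeta)\in\R^2\times\R$ be their difference and $\bar z\leq0$ their mean height. By \eqref{W0},
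$$\dot\xi=-\bar z\,\xi+O(r_0)(|\xi|+|\zeta|),\qquad\dot\zeta=2\bar z\,\zeta+O(r_0)(|\xi|+|\zeta|).$$
For $r_0$ small this has the following consequence:
\begin{equation}\label{cone}
\text{while }\bar z\leq-\tfrac12,\text{ the cone }|\zeta|\leq|\xi|\text{ is preserved, and in it }\tfrac d{dt}|\xi|\geq\tfrac14|\xi| .
\end{equation}
If both orbits start on $\Pi$, then $\zeta(0)=0$. Gronwall's inequality gives $|\zeta(1)|\leq Cr_0|\xi(0)|$ and $|\xi(1)|\geq|\xi(0)|/2$. Hence, as long as both stay in the tube,
\begin{equation}\label{growth}
|\xi(t)|\geq\tfrac12e^{(t-1)/4}|\xi(0)|,\qquad t\geq1 .
\end{equation}
So at most one orbit starting on $\Pi$ stays in the tube forever.

There is such an orbit. Otherwise every orbit issued from the disc $\Pi\cap\{r\leq r_0\}$ would leave the tube through $\{r=r_0\}$. By \eqref{rdot}, the horizontal position of the exit point would be a continuous retraction of this disc onto its boundary, which is impossible.

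Let $p_v$ be the starting point of the trapped orbit. By \eqref{rdot}, $|p_v|\leq2\varepsilon$. Being trapped is a closed condition on the pair formed by $v$ and the starting point, so uniqueness implies that $p_v$ is continuous in $v$. By \eqref{growth}, the orbit of any other point $x$ of the disc leaves the tube within a time $C(1+|\log|x-p_v||)$.

\emph{Step 3: return to $\Pi$.} The points of $D_v$ within distance $r_0$ of $\C_0$ are covered by Lemma \ref{lem_centre}, if $r_0$ is small. Consider the compact set
$$\big\{x\in\overline B:\ x_3\leq0,\ r\geq r_0,\ \operatorname{dist}(x,\C_0)\geq r_0\big\}.$$
Every $W_0$-orbit starting there enters $\{x_3>0\}$, since it is either a closed curve or a meridian of $S$. By compactness and continuous dependence, every $w$-orbit starting in $U_+$ within $C\eta$ of this set reaches $\{x_3>0\}$ in bounded time. This applies to the remaining points of $D_v$ with $r\geq r_0$, and to the exit points from the tube.

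Since $w$ is vertical on $\Pi$, the return is transversal, at a point where $w_3>0$. With \eqref{closed} we obtain (1) and (2). Step 1 gives the second inclusion in \eqref{sandwich}.

\emph{Step 4: the closed orbits fill $U_-$.} If the backward orbit of a point of $U_-\setminus\Pi$ meets $\Pi$, it first does so in $D_v$. The point then lies in $\mathcal O_v$ or on the orbit of $p_v$. Let $Z$ be the set of the other points of $U_-\setminus\Pi$. By Step 1 it is backward invariant.

The flow preserves volume. By Poincar\'e's theorem, almost every point of $Z$ has its whole orbit in $Z$ and is recurrent. By \eqref{rdot}, such an orbit lies in $\{r\leq2\varepsilon\}$. By the monotonicity of $x_3$ in Step 2, it also lies in $\{x_3\leq-1/2\}$. By \eqref{cone}, two distinct such points cannot have the same height. Fubini's theorem shows that $Z$ is a null set, and the first inclusion in \eqref{sandwich} follows by symmetry.
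\end{proof}

\subsection{Densities which are constant on the streamlines}
We now label the closed orbits. Let $v\in\V_{\eta_0}$, and from now on let $(r,\varphi)$ be the polar coordinates of $x'-p_v$. On a fixed neighbourhood of $\C_0$ in $\R^3$ we define the averaged angle
\begin{equation}\label{phibar}
\bar\varphi(x)=\int_0^1\varphi(\Psi_\lambda(x))\,d\lambda,
\end{equation}
using a local branch of $\varphi$. It is constant along the orbits. By Lemma \ref{lem_centre} it is of class $C^{1,\alpha}$ and depends continuously on $v$ in $C^1$. For $v=0$ it equals $\varphi$.

Fix a smooth cutoff $\chi(r)$, equal to $1$ near $r=1/\sqrt2$ and supported in a small interval around this value. On $\overline{D_v}\setminus\{p_v\}$ we set
\begin{equation}\label{coord}
s=2r^2+\chi\,(1+w_3-2r^2),\qquad\Theta=\varphi+\chi\,(\bar\varphi-\varphi).
\end{equation}
The two corrections are small in $C^1$. After decreasing $\eta_0$, the map $(s,\Theta)$ is therefore a $C^{1,\alpha}$ diffeomorphism from $\overline{D_v}\setminus\{p_v\}$ onto the cylinder
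$$\Sigma=(0,1]\times(\R/2\pi\mathbb Z),$$
and it sends $\C_v$ to $\{s=1\}$. The \emph{label} of an orbit in $\mathcal O_v$ is the value of $(s,\Theta)$ at its intersection with $D_v$. By transversality, $\mathcal O_v$ is open and the label is a $C^{1,\alpha}$ submersion on it.

For $G\in L^\infty(\Sigma)$, let $\rho_v[G]$ be equal to $G(s,\Theta)$ on the orbit with label $(s,\Theta)$, and to $0$ outside $\mathcal O_v$. This function is even, bounded, compactly supported in $B_2$, and invariant under the flow. Therefore
\begin{equation}\label{steady}
\div\big(\rho_v[G]\,(W+v)\big)=0 .
\end{equation}

\begin{lemme}\label{lem_cont}
If $v_k\to v$ in $\V_{\eta_0}$ and $G_k\rightharpoonup G$ weakly-$*$ in $L^\infty(\Sigma)$, then $\rho_{v_k}[G_k]\rightharpoonup\rho_v[G]$ weakly-$*$ in $L^\infty$.
\end{lemme}
\begin{proof}
The map $(x,t)\mapsto X_t(x)$, for $x\in D_v\setminus\{p_v\}$ and $0\leq t<T(x)$, is a bijection onto $\mathcal O_v$ with Jacobian $|w_3(x)|$. So, for continuous $\psi$,
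$$\int\rho_v[G]\,\psi=\int_\Sigma G\,\psi_v\,ds\,d\Theta,\qquad\psi_v(s,\Theta)=j_v\,|w_3(x)|\int_0^{T(x)}\psi(X_t(x))\,dt .$$
Here $x$ is the point of $D_v$ with coordinates $(s,\Theta)$, and $j_v$ is the Jacobian of $(s,\Theta)\mapsto x$. This Jacobian is uniformly bounded, and equals $1/4$ near $s=0$. By \eqref{period}, $|\psi_v|\leq C(1+|\log s|)$. By transversality, $\psi_{v_k}\to\psi_v$ pointwise on $\{s<1\}$. Hence $\psi_{v_k}\to\psi_v$ in $L^1(\Sigma)$, and the claim follows.
\end{proof}
Our reference profiles are
$$F_\tau(s,\Theta)=1+\sqrt{\tfrac s2\big(1-\tfrac s2\big)}\,\big(\tau_1\cos\Theta+\tau_2\sin\Theta\big),\qquad\tau\in\R^2 .$$
For $v=0$ we have $(s,\Theta)=(2r^2,\varphi)$, so that
\begin{equation}\label{rho0}
\rho_0[F_\tau]=1_B+\tau_1g_1+\tau_2g_2 .
\end{equation}

\section{On the construction of travelling waves}\label{sec4}
\subsection{The fixed-point argument}
The next statement shows that any family of profiles which is weakly close to $(F_\tau)$ contains the profile of a travelling wave. The profiles may oscillate with an amplitude of order one.

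\begin{prop}\label{prop_main}
Let $\tau_0>0$. Let $G^N_\tau$, for $N\in\mathbb N$ and $|\tau|\leq\tau_0$, be nonnegative, uniformly bounded functions on $\Sigma$. Assume that $\tau\mapsto G^N_\tau$ is continuous in $L^1(\Sigma)$ for each $N$, and that
\begin{equation}\label{weak}
G^{N_k}_{\tau^k}\rightharpoonup F_\tau\quad\text{weakly-$*$ whenever }N_k\to\infty\text{ and }\tau^k\to\tau .
\end{equation}
For every small enough $\eta>0$ there are $N_0$ and $\delta>0$ with the following property. If $N\geq N_0$ and $z_1,\dots,z_M\in\Pi$ satisfy \eqref{sep}, there exist $v^i\in\V_\eta$ and $|\tau^i|\leq\eta$ such that
$$\rho=\sum_{i=1}^M\rho_{v^i}[G^N_{\tau^i}](\cdot-z_i)$$
satisfies
\begin{equation}\label{selfcons}
\U[\rho]+4e_3=(W+v^i)(\cdot-z_i)\quad\text{on }z_i+\overline{B_2},\qquad i=1,\dots,M .
\end{equation}
In particular, $\rho$ is a travelling wave with velocity $v^*$.
\end{prop}
\begin{proof}
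The last assertion follows from \eqref{selfcons} and \eqref{steady}. We equip $E\times\R^2$ with the norm $\|(v,\tau)\|=\max(\|v\|_0,|\tau|)$, and set
$$\mathcal Y_\eta=\V_\eta\times\{|\tau|\leq\eta\},\qquad\pi(v)=\int_Sx'\,\mathcal Lv\,d\sigma\in\R^2 .$$

\emph{Step 1: the linear problem.} The operator
$$\mathcal K(v,\tau)=\big(\mathcal S\mathcal Lv+\tau\cdot b,\ \tau+\pi(v)\big)$$
is compact on $E\times\R^2$. Suppose that $\mathcal K(v,\tau)=(v,\tau)$. Then $\pi(v)=0$, and Lemma \ref{lem_lin} applies to $h=\mathcal Lv$. Hence $\tau=0$, then $h=0$, and finally $v=0$. By the Fredholm alternative, $I-\mathcal K$ is invertible.

Let $\varrho$ be a radial mollifier supported in $B$, and define
$$\mathcal J(v,\tau)=\Big(\int v\big((1-\epsilon)\,\cdot-\epsilon y\big)\varrho(y)\,dy,\ \tau\Big).$$
This operator has norm at most $1$ on $E\times\R^2$, is bounded into $C^2\times\R^2$, and tends strongly to $I$ as $\epsilon\to0$. Since $\mathcal K$ is compact, we can fix $\epsilon$ such that $\|\mathcal K-\mathcal J\mathcal K\|\leq1/2$. Set $\mathcal Q=\mathcal J\mathcal K(I-\mathcal K)^{-1}$. Then $\mathcal Q$ is bounded from $E\times\R^2$ to $C^2\times\R^2$, and
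\begin{equation}\label{Q}
(I+\mathcal Q)(I-\mathcal K)=I-(\mathcal K-\mathcal J\mathcal K).
\end{equation}
In particular $I+\mathcal Q$ is invertible. These operators do not depend on $\eta$.

\emph{Step 2: the reference profiles.} We claim that, uniformly for $(v,\tau)\in\mathcal Y_\eta$ as $\eta\to0$,
\begin{align}
\big\|\U\big[\rho_v[F_\tau]-1_B\big]-\mathcal S\mathcal Lv-\tau\cdot b\big\|_0&=o(\eta),\label{est0}\\
\big\|\U\big[\rho_v[F_\tau]-1_B\big]\big\|_{C^{1,\alpha}}&\leq C\eta^{3/4}.\label{est1}
\end{align}
Write $\rho_v[F_\tau]=1_{\mathcal O_v}+\rho_v[F_\tau-1]$. The last term is linear in $\tau$. By Lemma \ref{lem_cont}, \eqref{rho0} and (U1), its velocity is $\tau\cdot b+o(|\tau|)$ in $C^{1,\alpha}$. By \eqref{sandwich} and (U2), $\U[1_{\mathcal O_v}-1_B]$ is $O(\eta^{3/4})$ in $C^{1,\alpha}$. This proves \eqref{est1}.

For \eqref{est0}, let $h=\mathcal Lv$. For $\omega\in S$ and small $t$ we have $|x-(1+t)\omega|\geq c\,d(\omega)$, where $d(\omega)=\big|x/|x|-\omega\big|$. By \eqref{sandwich}, replacing $\mathcal O_v$ by $\{|x|\leq1+h\}$ changes the velocity by at most $C\eta^{4/3}\int_Sd^{-1}\leq C\eta^{4/3}$. Moreover,
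\begin{multline*}
\Big|\int_S\int_0^{h(\omega)}\big[(1+t)^2\Phi(x-(1+t)\omega)-\Phi(x-\omega)\big]\,dt\,d\sigma(\omega)\Big|\\
\leq C\eta\int_S\min\Big(\frac1d,\frac\eta{d^2}\Big)d\sigma\leq C\eta^2|\log\eta| .
\end{multline*}
Thus $\U[1_{\mathcal O_v}-1_B]=\mathcal Sh+O(\eta^{4/3})$, which proves \eqref{est0}.

\emph{Step 3: the nonlinear map.} For $y=(y^i)_i\in\mathcal Y_\eta^M$, with $y^i=(v^i,\tau^i)$, let $\rho^i=\rho_{v^i}[G^N_{\tau^i}]$ and
$$\mathcal N^i(y)=\Big(\U[\rho^i-1_B]+\sum_{j\neq i}\U[\rho^j](\cdot+z_i-z_j),\ \tau^i+\pi(v^i)\Big).$$
The first component belongs to $E$, because the $\rho^j$ are even and the $z_j$ lie in $\Pi$. By Lemma \ref{lem_cont} and (U1), $\mathcal N^i$ is continuous. A fixed point of $(\mathcal N^i)_i$ satisfies \eqref{selfcons}.

Fix $\eta$. By \eqref{weak}, Lemma \ref{lem_cont}, (U1) and the compactness of $\mathcal Y_\eta$,
$$\sup_{(v,\tau)\in\mathcal Y_\eta}\big\|\U\big[\rho_v[G^N_\tau]-\rho_v[F_\tau]\big]\big\|_{C^{1,\alpha}}\longrightarrow0\qquad\text{as }N\to\infty .$$
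We choose $N_0$ such that this supremum is at most $\eta^2$ for $N\geq N_0$. By \eqref{sep}, the sum over $j\neq i$ has $C^2$ norm at most $C\delta$ on $\overline{B_2}$, and we take $\delta=\eta^2$. Then \eqref{est0} gives
$$\|\mathcal N^i(y)-\mathcal Ky^i\|=o(\eta).$$
By \eqref{est1}, the first component of $\mathcal N^i(y)$ is $O(\eta^{3/4})$ in $C^{1,\alpha}$.

\emph{Step 4: conclusion.} Define $\mathcal T^i(y)=y^i+(I+\mathcal Q)(\mathcal N^i(y)-y^i)$. By \eqref{Q},
$$\mathcal T^i(y)=(\mathcal K-\mathcal J\mathcal K)y^i+(I+\mathcal Q)\big(\mathcal N^i(y)-\mathcal Ky^i\big),$$
so $\|\mathcal T^i(y)\|\leq\eta/2+o(\eta)$. We also have
$$\mathcal T^i(y)=\mathcal N^i(y)+\mathcal Q\big(\mathcal N^i(y)-y^i\big),$$
so the first component of $\mathcal T^i(y)$ is $O(\eta^{3/4})$ in $C^{1,\alpha}$. For small $\eta$, the continuous map $(\mathcal T^i)_i$ therefore sends the compact convex set $\mathcal Y_\eta^M$ into itself. By Schauder's theorem it has a fixed point. Since $I+\mathcal Q$ is injective, this point is fixed by $(\mathcal N^i)_i$.
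\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
\begin{proof}
\emph{Step 1: the profiles.} For large $N$, choose a comb $K^N\subset\Sigma$ with the following properties.
\begin{itemize}
\item It is relatively open, connected, and contained in $\{s>1/N\}$. Its boundary in $\Sigma$ is a single smooth simple arc.
\item For $s$ close to $1$, it coincides with $\{\Theta\in I\}$, where $I$ is an open arc whose closure is not the whole circle.
\item In $\{2/N\leq s\leq1-2/N\}$, it is the union of the $N$ teeth $\{|\Theta-2\pi j/N|<\pi\kappa/N\}$.
\end{itemize}
To obtain it, join the teeth in $\{s>1-1/N\}$ across all the gaps but one, and round the corners.

Let $\chi_N\in C_c^\infty((0,1);[0,1])$ be equal to $1$ on $[2/N,1-2/N]$. Let $\vartheta$ be a smooth $2\pi$-periodic function with $\vartheta(\pm\pi\kappa)=\pm\pi\kappa$. There is $\tau_0>0$, independent of $N$, such that for $|\tau|\leq\tau_0$ the map
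$$(s,\Theta)\mapsto\Big(s,\ \Theta+\frac1N\chi_N(s)\big(F_\tau(s,\Theta)-1\big)\vartheta(N\Theta)\Big)$$
is a diffeomorphism of $\Sigma$. It is the identity near $s=1$. Let $K^N_\tau$ be the image of $K^N$. In $\{2/N\leq s\leq1-2/N\}$, its $j$-th tooth has angular width
$$\frac{2\pi}N\Big(\kappa F_\tau\big(s,\tfrac{2\pi j}N\big)+O(N^{-1})\Big).$$
Hence $G^N_\tau=\kappa^{-1}1_{K^N_\tau}$ satisfies the assumptions of Proposition \ref{prop_main}.

We apply that proposition and multiply the resulting density by $\kappa$. This gives a travelling wave with velocity $\kappa v^*$, which is a sum of characteristic functions. We fix one index $i$, drop it, and translate $z_i$ to the origin. Up to a null set, the corresponding droplet is
$$\Omega=\{\text{orbits with label in }K^N_\tau\}\cup\{x\in\C_v:\ \Theta(x)\in I\}.$$

\emph{Step 2: topology.} The set $\mathcal O_v\cup\C_v$ is open, by Lemma \ref{lem_centre}. The period is bounded on the orbits with label in the closure of $K^N_\tau$, so $\overline\Omega$ is a compact subset of $\mathcal O_v\cup\C_v$.

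In $\mathcal O_v$, the set $\Omega$ is the preimage of a smooth domain under a $C^{1,\alpha}$ submersion. Near $\C_v$ we have $\Theta=\bar\varphi$, and $\bar\varphi$ is constant along the orbits. Thus
\begin{equation}\label{tip}
\Omega=\{\bar\varphi\in I\}\quad\text{near }\C_v,
\end{equation}
where $\bar\varphi\in C^{1,\alpha}$ has a nonvanishing gradient. So $\Omega$ is a domain of class $C^{1,\alpha}$.

Let $\gamma\subset\overline{D_v}$ be the arc which corresponds to the boundary of $K^N_\tau$. Its two endpoints lie on $\C_v$, and $\partial\Omega$ is the union of the orbits through $\gamma$. The map $(x,\lambda)\mapsto X_{\lambda T(x)}(x)$ from $\gamma\times(\R/\mathbb Z)$ onto $\partial\Omega$ is continuous. It is injective, except that it collapses each of the two boundary circles to a point. Hence $\partial\Omega$ is homeomorphic to a sphere.

\emph{Step 3: smoothness.} Assume that $\Omega$ is of class $C^{k,\alpha}$ for some $k\geq1$. The other droplets generate a smooth field on $\overline{B_2}$. So \eqref{selfcons} and (U3) give $w=W+v\in C^{k+1,\alpha}(\overline\Omega)$. Extend $w|_{\overline\Omega}$ to a $C^{k+1,\alpha}$ field $\tilde w$ on $\R^3$. Replacing $\tilde w$ by $(\tilde w-R\,\tilde w\circ R)/2$, we may assume that it is reversible. Since $\overline\Omega$ is invariant, $w$ and $\tilde w$ have the same orbits in it.

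Near each closed orbit in $\partial\Omega$, the orbits of $\tilde w$ are closed and their period is of class $C^{k+1,\alpha}$, by \eqref{closed} and transversality. At the two endpoints of $\gamma$, Lemma \ref{lem_centre} applies to $\tilde w$, with $k+1$ in place of $k$. Therefore formulas \eqref{phibar} and \eqref{coord}, evaluated with $\tilde w$, define $C^{k+1,\alpha}$ functions near $\gamma$. These agree with $\bar\varphi,s,\Theta$ on $\overline\Omega$, so their first derivatives agree there too.

It follows that $\gamma$ is of class $C^{k+1,\alpha}$. Away from the endpoints of $\gamma$, the surface $\partial\Omega$ is swept from $\gamma$ by the transversal flow of $\tilde w$, and is of class $C^{k+1,\alpha}$. Near the endpoints the same holds by \eqref{tip}. By induction, $\partial\Omega$ is a $C^\infty$ embedded sphere. By Alexander's theorem \cite[Theorem 1.1]{Hatcher}, such a sphere bounds a smooth ball. This proves Theorem \ref{thm2}.

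\emph{Step 4: a single droplet.} Take $M=1$ and $z_1=0$. Steps 1 to 3 give (1) and (2) in Theorem \ref{thm1}. The zeros of $w$ in $\Omega$ form a proper open arc of the closed curve $\C_v$. If $\Omega$ were invariant under the rotations about a vertical axis, this zero set would be invariant too, which is not the case. This proves (3).

Finally we take $\eta_k\to0$ and $N_k\geq N_0(\eta_k)$ with $N_k\to\infty$. Then $v_k\to0$ and $\tau^k\to0$. By \eqref{weak} and Lemma \ref{lem_cont}, $1_{\Omega_k}\rightharpoonup\kappa1_B$. Since $\Omega_k\subset B(0,1+C\eta_k)$ by \eqref{sandwich}, we obtain (4).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}
We apply Proposition \ref{prop_main} with $M=1$, $z_1=0$, $\tau_0=1$ and
$$G^N_\tau=\chi_N(s)\Big(1+\frac12\cos(N\Theta)\Big)F_\tau(s,\Theta).$$
The resulting wave $\rho=\rho_v[G^N_\tau]$ has compact support in $\mathcal O_v$, and is of class $C^{1,\alpha}$. If $\rho\in C^{k,\alpha}$, then $w\in C^{k+1,\alpha}$ by elliptic regularity. By transversality, the label is then of class $C^{k+1,\alpha}$ on $\mathcal O_v$, and so is $\rho$. Hence $\rho\in C_c^\infty$.

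Suppose that $\rho$ is invariant under the rotations about a vertical axis. Then $w$ is axisymmetric without swirl, and $\C_v$ is a circle centred on this axis. The orbit of its centre stays on the axis and cannot return to $\Pi$, so the centre is $p_v$. Then $\bar\varphi=\varphi$, and \eqref{coord} gives $\Theta=\varphi$, while $s$ depends only on $r$. Thus $G^N_\tau$ does not depend on $\Theta$, which is false.
\end{proof}

\appendix
\section{Summary of formulas}\label{appA}
Since $8\pi\Phi=(\mathbb I\Delta-\nabla^2)|x|$, we have
$$\U[f]=15(\nabla\partial_3-e_3\Delta)P,\qquad P=\frac1{8\pi}|\cdot|*f .$$
For $f=1_B$,
$$P=\frac18+\frac{|x|^2}{12}-\frac{|x|^4}{120}\quad\text{in }B,\qquad P=\frac16\Big(|x|+\frac1{5|x|}\Big)\quad\text{outside }B .$$
This gives \eqref{W0}. The field $W$ is $C^1$, and smooth up to $S$ from each side, so it is $C^{1,1}$.

For $|y|<|x|$, the term of degree one in the Legendre expansion of $|x-y|$ is
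$$\Big(\frac{|y|^3}{5|x|^2}-|y|\Big)\frac{x\cdot y}{|x||y|}.$$
Set $I_k=\int_0^1t^k\sqrt{1-t^2}\,dt$. For $f=g_i$ and $|x|\geq1$ we get
$$P=\frac{x_i}6\Big(\frac{I_6}{5|x|^3}-\frac{I_4}{|x|}\Big),\qquad b_i\cdot n=-\frac32(5I_4-3I_6)\,x_ix_3\quad\text{on }S .$$
Since $I_6<I_4$, this proves \eqref{bi}.

For $x,y\in S$ we have $x\cdot(x-y)=|x-y|^2/2$, and so
$$x\cdot\Phi(x-y)e_3=\frac{3x_3-y_3}{16\pi|x-y|}.$$
Hence $\mathcal Sh\cdot n=-\frac{15}4\big(3\mu\,\mathcal Ih-\mathcal I(\mu h)\big)$, where $\mathcal Ih=\int_S\frac{h(y)}{4\pi|x-y|}d\sigma(y)$. We have the classical relations
$$\mathcal IY_l=\frac{Y_l}{2l+1},\qquad\mu Y_l=c_{l+1}Y_{l+1}+c_lY_{l-1},$$
$$(1-\mu^2)\partial_\mu Y_l=-l\,c_{l+1}Y_{l+1}+(l+1)c_lY_{l-1}.$$
They give
\begin{align}
\partial_\mu\big((1-\mu^2)Y_l\big)&=-(l+2)c_{l+1}Y_{l+1}+(l-1)c_lY_{l-1},\label{A1}\\
\mathcal SY_l\cdot n&=-\frac{15(l+2)\,c_{l+1}}{(2l+1)(2l+3)}Y_{l+1}-\frac{15(l-1)\,c_l}{(2l-1)(2l+1)}Y_{l-1}.\label{A2}
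\end{align}

\section{Proof of the technical lemma}\label{appB}
\begin{proof}[Proof of Lemma \ref{lem_centre}]
\emph{Step 1: closed orbits.} By reversibility,
$$A:=Dw(x_0)=\begin{pmatrix}0&a\\ \beta^T&0\end{pmatrix},\qquad a=\partial_3w'(x_0),\quad\beta=\nabla'w_3(x_0).$$
So $A$ has rank two and $A^3=-\nu^2A$. The equation $w_3=0$ defines a curve $\C$ in $\Pi$, tangent to $\ker A$ at $x_0$, on which $w$ vanishes. Near $x_0$ we have $|w|\geq c\,d$, where $d=\operatorname{dist}(\cdot,\C)$.

Let $x\notin\C$, and let $y$ be a nearest point of $\C$. For $|t|\leq4\pi/\nu$ we have $X_t(x)-y=(e^{tA}+o(1))(x-y)$, where $o(1)$ is small with the neighbourhood. The third component of $e^{tA}(x-y)$ is a sinusoid of frequency $\nu$, with amplitude at least $c\,d(x)$. Hence the orbit of $x$ meets $\Pi$.

For $x\in\Pi$, the identity $w(X_t(x))=DX_t(x)w(x)$ gives
$$e_3\cdot X_t(x)=w_3(x)\,\Gamma(t,x),\qquad\Gamma(t,x)=\int_0^te_3\cdot DX_{t'}(x)e_3\,dt' .$$
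The function $\Gamma(\cdot,x)$ is $C^1$-close to $\sin(\nu t)/\nu$. Its first positive zero $T(x)/2$ is therefore simple, and is a $C^\alpha$ function of $x\in\Pi$. By \eqref{closed}, all the orbits near $x_0$ outside $\C$ are closed, have period $T$, and cross $\Pi$ once in each direction. For $y\in\C$, the matrix $Dw(y)$ has the same form as $A$, so $DX_{T(y)}(y)=\mathbb I$.

\emph{Step 2: the case $k=1$.} The orbit of $x$ stays within $C|x-y|$ of any $y\in\C$, and $T$ is constant on it. So $|T(x)-T(y)|\leq C|x-y|^\alpha$. Outside $\C$, the period is of class $C^{k,\alpha}$ by transversality. Differentiating $X_{T(x)}(x)=x$, we get
\begin{equation}\label{B1}
w\otimes\nabla T=\mathbb I-DX_T,
\end{equation}
where $DX_T$ stands for $DX_t(x)$ at $t=T(x)$. The right-hand side is $O(d^\alpha)$, so $|\nabla T|\leq Cd^{\alpha-1}$. Together with the previous bound, this gives $T\in C^\alpha$. Using \eqref{B1} again,
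\begin{equation}\label{B2}
D\Psi_\lambda=DX_{\lambda T}\,(\mathbb I+\lambda\,w\otimes\nabla T)=DX_{\lambda T}\,\big((1+\lambda)\mathbb I-\lambda DX_T\big).
\end{equation}
The last expression is of class $C^\alpha$ across $\C$, so $\Psi_\lambda\in C^{1,\alpha}$.

These bounds are uniform for the fields in the statement. If such fields converge in $C^1$, their periods converge pointwise outside $\C$, and hence uniformly. Then \eqref{B2} gives the convergence of $\Psi_\lambda$ in $C^1$.

\emph{Step 3: the case $k\geq2$.} By \eqref{B2}, it suffices to show that $T\in C^{k-1,\alpha}$. We multiply \eqref{B1} by $Dw$ and take the trace. Outside $\C$ this gives
\begin{equation}\label{B3}
Y\cdot\nabla T+\mathcal F(x,T)=0,
\end{equation}
where
$$Y=-Dw\,w,\qquad\mathcal F(x,t)=\operatorname{tr}\big(Dw(x)(\mathbb I-DX_t(x))\big).$$
Both $Y$ and $\mathcal F$ are of class $C^{k-1,\alpha}$. Moreover
$$\partial_t\mathcal F(x_0,T(x_0))=-\operatorname{tr}A^2=2\nu^2,\qquad DY(x_0)=-A^2=\nu^2\mathsf P,$$
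where $\mathsf P$ is the projection on the range of $A$ along $\ker A$. We use a scalar product for which $\mathsf P$ is orthogonal.

Let $\epsilon>0$ be small compared with $\nu^2$, and let $y_t(x)$ be the flow of $-Y$. On a small ball around $x_0$, the matrix $DY$ is close to $\nu^2\mathsf P$, and $Y$ vanishes on $\C$. Hence, for $t\geq0$,
$$e^{-(\nu^2+\epsilon)t}d(x)\leq d(y_t(x))\leq e^{-(\nu^2-\epsilon)t}d(x),\qquad|y_t(x)-y_t(\tilde x)|\leq e^{\epsilon t}|x-\tilde x| .$$
Since $|Y|\leq Cd$, the orbits issued from a smaller ball never leave the first one.

Assume that $T\in C^{j-1,\alpha}$ for some $1\leq j\leq k-1$, and let $T_j=\nabla^jT$ outside $\C$. Differentiating \eqref{B1} $j-1$ times gives $|T_j|\leq C/d$. Differentiating \eqref{B3} $j$ times gives
$$Y\cdot\nabla T_j+\Lambda_jT_j=f_j,\qquad\Lambda_j,\ f_j\in C^\alpha .$$
Here $\Lambda_j$ is the sum of $\partial_t\mathcal F(x,T)$ and of the action of $DY$ on each of the $j$ indices. Its symmetric part is thus at least $2\nu^2-\epsilon$.

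Let $\mathcal M$ solve $\partial_t\mathcal M=-\mathcal M\Lambda_j(y_t(x))$, with $\mathcal M(0,x)=\mathbb I$. Then $|\mathcal M|\leq e^{-(2\nu^2-\epsilon)t}$, and the $C^\alpha$ seminorm of $\mathcal M(t,\cdot)$ is at most $Ct\,e^{-(2\nu^2-2\epsilon)t}$. Since $|T_j|\leq C/d$, the product $\mathcal M(t,x)T_j(y_t(x))$ tends to $0$ as $t\to\infty$. Therefore
$$T_j(x)=\int_0^\infty\mathcal M(t,x)\,f_j(y_t(x))\,dt .$$
The right-hand side is of class $C^\alpha$ across $\C$. Hence $T\in C^{j,\alpha}$, and we conclude by induction on $j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} C.~J. Amick and L.~E. Fraenkel, The uniqueness of Hill's spherical vortex, Arch. Rational Mech. Anal. 92 (1986).
\bibitem{BM} M. Bonnivard and A. Mecherbet, On the instability of travelling wave solutions for the transport-Stokes equation, arXiv:2311.14555.
\bibitem{CLLS} R.~E. Caflisch, C. Lim, J.~H.~C. Luke and A.~S. Sangani, Periodic solutions for three sedimenting spheres, Phys. Fluids 31 (1988).
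\bibitem{Devaney} R.~L. Devaney, Reversible diffeomorphisms and flows, Trans. Amer. Math. Soc. 218 (1976).
\bibitem{Fraenkel} L.~E. Fraenkel, \emph{An introduction to maximum principles and symmetry in elliptic problems}, Cambridge University Press, 2000.
\bibitem{Galdi} G.~P. Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations}, 2nd ed., Springer, 2011.
\bibitem{GKL} M. Golubitsky, M. Krupa and C. Lim, Time-reversibility and particle sedimentation, SIAM J. Appl. Math. 51 (1991).
\bibitem{Hadamard} J. Hadamard, Mouvement permanent lent d'une sph\`ere liquide et visqueuse dans un liquide visqueux, C. R. Acad. Sci. 152 (1911).
\bibitem{Hatcher} A. Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes.
\bibitem{Hocking} L.~M. Hocking, The behaviour of clusters of spheres falling in a viscous fluid. Part 2, J. Fluid Mech. 20 (1964).
\bibitem{Hofer} R.~M. H\"ofer, Sedimentation of inertialess particles in Stokes flows, Comm. Math. Phys. 360 (2018).
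\bibitem{HS} R.~M. H\"ofer and R. Schubert, The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction, Ann. Inst. H. Poincar\'e C 38 (2021).
\bibitem{Inversi} M. Inversi, Lagrangian solutions to the transport-Stokes system, arXiv:2303.05797.
\bibitem{KL} C.~J. Koh and L.~G. Leal, The stability of drop shapes for translation at zero Reynolds number through a quiescent fluid, Phys. Fluids A 1 (1989).
\bibitem{KHA} M. Kojima, E.~J. Hinch and A. Acrivos, The formation and expansion of a toroidal drop moving in a viscous fluid, Phys. Fluids 27 (1984).
\bibitem{Lortz} D. Lortz, \"Uber die Existenz toroidaler magnetohydrostatischer Gleichgewichte ohne Rotationstransformation, Z. Angew. Math. Phys. 21 (1970).
\bibitem{Mec19} A. Mecherbet, Sedimentation of particles in Stokes flow, Kinet. Relat. Models 12 (2019).
\bibitem{Mec21} A. Mecherbet, On the sedimentation of a droplet in Stokes flow, Commun. Math. Sci. 19 (2021), arXiv:2007.02597.
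\bibitem{MS} A. Mecherbet and F. Sueur, A few remarks on the transport-Stokes system, arXiv:2209.11637.
\bibitem{MNG} B. Metzger, M. Nicolas and \'E. Guazzelli, Falling clouds of particles in viscous fluids, J. Fluid Mech. 580 (2007).
\bibitem{Miranda} C. Miranda, Sulle propriet\`a di regolarit\`a di certe trasformazioni integrali, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. Sez. I 7 (1965).
\bibitem{Norbury} J. Norbury, A steady vortex ring close to Hill's spherical vortex, Proc. Cambridge Philos. Soc. 72 (1972).
\bibitem{Poz} C. Pozrikidis, The instability of a moving viscous drop, J. Fluid Mech. 210 (1990).
\bibitem{Ryb} W. Rybczynski, \"Uber die fortschreitende Bewegung einer fl\"ussigen Kugel in einem z\"ahen Medium, Bull. Acad. Sci. Cracovie A (1911).
\end{thebibliography}
\end{document}
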